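\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bb}{\mathbb{B}}
\newcommand{\GS}{\Sigma}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Frankel property via a two-point function]{The Frankel property for self-shrinkers by means of a two-point function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that two properly immersed self-shrinkers in $\rr^{m+1}$ always meet, and do so within distance $\sqrt{2m}$ of the origin. The proof is the second derivative test for one explicit function of two points. It yields the intersection theorem of Impera, Pigola and Rimoldi with no assumption at infinity. A second short argument recovers their companion result on $f$-minimal hypersurfaces in weighted manifolds.
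\end{abstract}

\subjclass[2020]{53C42, 53C21}
\maketitle

\section{Notation and aim of the paper}

\subsection{Weighted manifolds}
We write $M_f$ for a connected Riemannian manifold $M^{m+1}$, $m\geq1$, endowed with the measure $e^{-f}dv$, where $f$ is smooth. Its {\it Bakry-\'Emery Ricci tensor} and {\it weighted Laplacian} are
\[
\ric_f=\ric+\Hess f,\qquad \Delta_f=\Delta-\la\nabla f,\nabla\,\cdot\,\ra .
\]
Hypersurfaces are smooth, nonempty and without boundary. They need not be connected or orientable. Let $\mathbf A$ be the vector-valued second fundamental form of a hypersurface and let $\mathbf H=\tr\mathbf A$. The hypersurface is {\it $f$-minimal} if $\mathbf H_f:=\mathbf H+(\nabla f)^\perp$ vanishes.

\subsection{Self-shrinkers}
An immersion $x:\GS^m\to\rr^{m+1}$ is a {\it self-shrinker} if $\mathbf H=-x^\perp$, that is, if it is $f$-minimal for $f=|x|^2/2$. Since $\Delta^\GS x=\mathbf H$ and $\nabla^\GS f=x^\top$, we have
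\begin{equation}\label{basic}
\Delta^\GS_f\, x=-x,\qquad \Delta^\GS_f\,|x|^2=2(m-|x|^2).
\end{equation}
These two identities are all that we shall need to know about self-shrinkers.

\subsection{The Frankel property}
T. Frankel, \cite{Fr}, proved that two closed minimal hypersurfaces meet if the ambient Ricci curvature is positive. G. Wei and W. Wylie, \cite{WeWy}, extended this to closed $f$-minimal hypersurfaces when $\ric_f>0$. Both arguments start from a pair of closest points, and noncompact hypersurfaces may have no such pair. D. Impera, S. Pigola and M. Rimoldi overcame this difficulty under a separation assumption at infinity. The main theorem of \cite{IPR} reads as follows.

\begin{theorem*}[Impera--Pigola--Rimoldi]
Let $\GS_1,\GS_2\subset\rr^{m+1}$ be connected, properly embedded self-shrinkers, and let $R(z)$ be the radius at $z$ of a regular normal tubular neighborhood of $\GS_2$. Suppose that there are a polynomial $\mathcal P$ and constants $b,c>0$, with $mc+b<1/2$, such that
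\[
e^{b|z|^2}\mathcal P(|z|)\dist(z,\GS_1)\qquad\text{and}\qquad e^{c|z|^2}\mathcal P(|z|)R(z)
\]
have positive lower limits as $|z|\to\infty$ in $\GS_2$. Then $\GS_1\cap\GS_2\neq\emptyset$.
\end{theorem*}

\subsection{Aim of the paper}
We give elementary and self-contained proofs of the two intersection results of \cite{IPR}.
\begin{itemize}
\item[-] We prove the theorem above for immersed self-shrinkers, with no assumption at infinity and with a bound on where the intersection occurs; see Theorem \ref{th-main}.
\item[-] We prove that two properly immersed $f$-minimal hypersurfaces are at distance zero whenever $\ric_f\geq K^2>0$; see Theorem \ref{th-distance}.
\end{itemize}

\section{Earlier approaches and main results}

The proof in \cite{IPR} solves a Dirichlet problem in the region between the two shrinkers, bounds the energy of the solution by boundary gradient estimates, and reaches a contradiction with a localized Reilly formula. The assumptions at infinity have since been removed in three ways.

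O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, \cite[Appendix C]{CCMS}, deduce the Frankel property from T. Ilmanen's localized avoidance principle. They prove this principle for weak flows, using barriers and the distance of a time-dependent conformal metric. T. H. Colding and W. P. Minicozzi, \cite{CM23}, solve a Plateau problem between the shrinkers and show that the possibly singular solution cannot be stable. This places an intersection point in a ball whose radius depends only on $m$. K. Naff and J. J. Zhu, \cite[Theorem 3]{NZ}, obtain an explicit radius, equal to $\sqrt{2m}$ in our normalization. They give one proof through the Plateau problem, and another through a conformal change and comparison geometry for the $\alpha$-Bakry-\'Emery Ricci tensor. In a related direction, \cite{CM26} derives local avoidance estimates from viscosity inequalities for the distance function, and mentions two-point maximum principles as an alternative approach to such estimates.

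We reach the same radius by differentiating a smooth, explicit function twice at its minimum.

\begin{theoremA}\label{th-main}
Let $x:\GS_1^m\to\rr^{m+1}$ and $y:\GS_2^m\to\rr^{m+1}$ be properly immersed self-shrinkers. Then $x(\GS_1)$ and $y(\GS_2)$ have a common point in the closed ball $\bar\bb=\{|z|^2\leq 2m\}$.
\end{theoremA}

This contains the theorem of Impera, Pigola and Rimoldi. For embedded shrinkers the statement is that of \cite{NZ}, so our contribution is the proof. It involves no auxiliary equation, flow or variational problem for hypersurfaces, no comparison geometry and no nonsmooth distance function.

Two ideas are borrowed. The function we minimize is an increasing function of the hyperbolic distance in $\bb$, and sending the boundary of a ball to infinity by a conformal change is Ilmanen's device, as used in \cite{CCMS,NZ}. Differentiating at two points along frames related by a reflection is a familiar technique, found for instance in the work of B. Andrews, \cite{An}, and S. Brendle, \cite{Br}. What we add is that the two fit together exactly: at the minimum the tangent planes are mirror images, and all the terms involving their inclination cancel.

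The second result is proved in \cite{IPR} for embedded hypersurfaces that separate $M$, again through the Reilly formula. Neither of these two assumptions is needed.

\begin{theoremA}\label{th-distance}
Let $\GS_1,\GS_2$ be properly immersed $f$-minimal hypersurfaces in a complete weighted manifold $M_f$ with $\ric_f\geq K^2>0$. Then their images are at distance zero.
\end{theoremA}

Theorem \ref{th-main} is proved in Section \ref{section-twopoint} and Theorem \ref{th-distance} in Section \ref{section-powers}. The two sections are independent.

\section{A two-point function and proof of Theorem \ref{th-main}}\label{section-twopoint}

Suppose that the two images have no common point in $\bar\bb$. Put $u(z)=2m-|z|^2$. On the open subset of $\GS_1\times\GS_2$ where $u(x)>0$ and $u(y)>0$, consider
\[
\Phi=\log\frac{|x-y|^2}{u(x)\,u(y)}.
\]
We show that $\Phi$ has a minimum, and that the second derivative test fails there.

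\subsection{The minimum is attained}
By properness, $|x|^2$ has a minimum on $\GS_1$, and there $|x|^2\leq m$ by \eqref{basic}. The same holds for $y$, so the domain of $\Phi$ is not empty. Again by properness, $x^{-1}(\bar\bb)\times y^{-1}(\bar\bb)$ is compact, and on this set $|x-y|$ has a positive lower bound. Hence $\Phi\to+\infty$ as $u(x)$ or $u(y)$ tends to $0$, and $\Phi$ attains its minimum at some point $(p,q)$.

From now on everything is evaluated at $(p,q)$, and $T_p\GS_1$, $T_q\GS_2$ are viewed as hyperplanes of $\rr^{m+1}$. Let
\[
w=x-y,\qquad a=\frac{w}{|w|^2},
\]
and let $\rho(v)=v-2\la v,a\ra w$ be the reflection in $w^\perp$.

\subsection{The tangent planes are mirror images}
The equation $d\Phi=0$ says that
\begin{equation}\label{first}
\xi:=x+u(x)\,a\ \perp\ T_p\GS_1,\qquad \eta:=y-u(y)\,a\ \perp\ T_q\GS_2 .
\end{equation}
Observe that
\[
\xi-\eta=w+\big(u(x)+u(y)\big)a,\qquad \la\xi+\eta,w\ra=|x|^2-|y|^2+u(x)-u(y)=0 .
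\]
So $\xi-\eta$ is a nonzero multiple of $w$, while $\xi+\eta$ is orthogonal to $w$. It follows that $\rho\xi=\eta$ and that $\xi,\eta\neq0$. Therefore $\rho$ maps $T_p\GS_1=\xi^\perp$ onto $T_q\GS_2=\eta^\perp$.

\subsection{The second derivative test}
Choose an orthonormal basis $e_1,\dots,e_m$ of $T_p\GS_1$. Then $\rho e_1,\dots,\rho e_m$ is an orthonormal basis of $T_q\GS_2$. Set $E_i=(e_i,\rho e_i)$ and, for a function $h$ on the Riemannian product $\GS_1\times\GS_2$, define at $(p,q)$
\[
Lh=\sum_{i=1}^m\Hess h\,(E_i,E_i)-dh\,(x^\top,y^\top).
\]
Since $(p,q)$ is a minimum, $L\Phi\geq0$. On functions of the first or of the second variable alone, $L$ acts as $\Delta_f^{\GS_1}$ or $\Delta_f^{\GS_2}$, respectively. Thus \eqref{basic} gives
\[
Lw=-w,\qquad Lu(x)=|x|^2-u(x),\qquad Lu(y)=|y|^2-u(y).
\]
Put $s_i=\la e_i,a\ra$ and $S=\sum_i s_i^2$. By \eqref{first} and $\rho a=-a$, the derivatives along $E_i$ are
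\begin{gather*}
E_i\,w=e_i-\rho e_i=2s_i\,w,\\
E_i\,u(x)=-2\la x,e_i\ra=2s_i\,u(x),\qquad E_i\,u(y)=-2\la y,\rho e_i\ra=2s_i\,u(y).
\end{gather*}
In particular, $E_i|w|^2=4s_i|w|^2$ and $L|w|^2=2\la w,Lw\ra+2\sum_i|E_iw|^2=(8S-2)|w|^2$. The chain rule $L\log h=Lh/h-\sum_i(E_ih/h)^2$ now yields
\begin{align*}
L\log|w|^2&=-2-8S,\\
L\log u(x)&=\frac{|x|^2}{u(x)}-1-4S,\\
L\log u(y)&=\frac{|y|^2}{u(y)}-1-4S.
\end{align*}
Subtracting the last two lines from the first, we obtain
\[
0\leq L\Phi=-\frac{|x|^2}{u(x)}-\frac{|y|^2}{u(y)} .
\]
This forces $x=y=0$, whereas $x\neq y$. Theorem \ref{th-main} is proved. \qed

\begin{remark*}
The distance $d$ of the Poincar\'e metric of curvature $-1$ on $\bb$ satisfies $\cosh d=1+4m\,e^\Phi$. This explains the reflection, although the proof does not use it. The shortest hyperbolic segment between the two shrinkers is normal to both. It is an arc of a circle or of a line, so it is symmetric about the Euclidean bisector of its endpoints.
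\end{remark*}

\section{Powers of the distance and proof of Theorem \ref{th-distance}}\label{section-powers}

Let $r_j$ be the distance from the image of $\GS_j$. In the compact case one can minimize $r_1+r_2$, following P. Petersen and F. Wilhelm, \cite{PeWi}, and Wei and Wylie, \cite{WeWy}. As explained in \cite{IPR}, in the noncompact case this function behaves badly along the hypersurfaces themselves. We use instead $r_1^\alpha+r_2^\alpha$ with $\alpha$ slightly larger than $1$. Its almost-minima lie halfway between the hypersurfaces, so the usual penalization argument applies.

\subsection{The Laplacian of a distance function}
We use a pointwise form of Calabi's barrier inequalities. We write $\Delta_fv\leq c$ at $z$ if there are a vector $P\in T_zM$ and a quadratic form $Q$ on $T_zM$ such that $\tr Q-\la\nabla f,P\ra\leq c$ and, for each $X\in T_zM$,
\[
v(\exp_z sX)\leq v(z)+s\la P,X\ra+\tfrac{s^2}{2}Q(X)+o(s^2)\qquad\text{as }s\to0 .
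\]
For smooth $v$ this follows from the classical inequality. Such inequalities can be added and multiplied by positive constants. At a local minimum of $v$ we must have $P=0$ and $Q\geq0$, hence $c\geq0$.

The next lemma is the standard comparison behind \cite{PeWi,WeWy}. We include its proof.

\begin{lemma}\label{lemma-comparison}
Let $M_f$ be complete with $\ric_f\geq K^2$. Let $r$ be the distance from a properly immersed hypersurface $N$ with $|\mathbf H_f|\leq h_0$, and let $\psi$ be smooth and increasing on $(0,\infty)$. Then, wherever $r>0$,
\[
\Delta_f\psi(r)\leq\psi'(r)\,(h_0-K^2r)+\psi''(r).
\]
\end{lemma}

\begin{proof}
Let $\ell=r(z)>0$ and let $\gamma:[0,\ell]\to M$ be a shortest unit speed geodesic from $N$ to $z$. It leaves $N$ orthogonally. Put $P=\gamma'(\ell)$. Given $X\in T_zM$, let $V$ be the parallel field along $\gamma$ with $V(\ell)=X-\la P,X\ra P$. Take a variation of $\gamma$, with variation field $V+\frac t\ell\la P,X\ra\gamma'$, whose curves start on $N$ and end at $\exp_z sX$. Their lengths bound $r(\exp_z sX)$ from above. By the first and second variation formulas, these lengths equal $\ell+s\la P,X\ra+\frac{s^2}{2}Q(X)+O(s^3)$, where
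\[
Q(X)=-\la\mathbf A(V(0),V(0)),\gamma'(0)\ra-\int_0^\ell\la \mathrm{Riem}(V,\gamma')\gamma',V\ra\,dt .
\]
Since $\la\nabla f,P\ra=\la\nabla f,\gamma'(0)\ra+\int_0^\ell\Hess f(\gamma',\gamma')\,dt$, we find
\[
\tr Q-\la\nabla f,P\ra=-\la\mathbf H_f,\gamma'(0)\ra-\int_0^\ell\ric_f(\gamma',\gamma')\,dt\leq h_0-K^2\ell .
\]
For $\psi(r)$, use the vector $\psi'(\ell)P$ and the form $\psi'(\ell)Q+\psi''(\ell)\la P,\cdot\,\ra^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th-distance}}
Fix $o\in M$, let $r_0=\dist(\cdot,o)$, and take $\sigma>0$ smaller than the injectivity radius at $o$. Near $\bar B_\sigma(o)$ the function $r_0^2$ is smooth. Outside this ball $r_0=\sigma+\dist(\cdot,\partial B_\sigma(o))$, and Lemma \ref{lemma-comparison} gives
\[
\Delta_fr_0^2\leq2r_0\big(h_0-K^2(r_0-\sigma)\big)+2,\qquad h_0=\max_{\partial B_\sigma(o)}|\mathbf H_f|.
\]
Hence $\Delta_fr_0^2\leq C$ on all of $M$, for some constant $C$.

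Suppose that the distance $\delta$ between the two images is positive. Choose
\[
1<\alpha<1+K^2\delta^2/4
\]
and set $F=r_1^\alpha+r_2^\alpha$. We have $r_1+r_2\geq\delta$. By strict convexity, the only minimum point of $t_1^\alpha+t_2^\alpha$ on $\{t_1,t_2\geq0,\ t_1+t_2\geq\delta\}$ is $(\delta/2,\delta/2)$. Evaluating $F$ at midpoints of almost shortest curves from $\GS_1$ to $\GS_2$, we see that $\inf F=2(\delta/2)^\alpha$.

For $\eps>0$, completeness provides a minimum point $z_\eps$ of $F+\eps r_0^2$. Since $F(z_\eps)\leq F(z)+\eps r_0(z)^2$ for every $z$, we have $F(z_\eps)\to\inf F$ as $\eps\to0$. Consequently $r_j(z_\eps)\to\delta/2$ for $j=1,2$. For small $\eps$ we may therefore apply Lemma \ref{lemma-comparison} at $z_\eps$ to $N=\GS_j$, with $h_0=0$ and $\psi(t)=t^\alpha$. As $z_\eps$ is a minimum point, this gives
\[
0\leq\sum_{j=1}^2\alpha\, r_j(z_\eps)^{\alpha-2}\big(\alpha-1-K^2r_j(z_\eps)^2\big)+C\eps .
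\]
Letting $\eps\to0$ we obtain $\alpha-1\geq K^2\delta^2/4$, contrary to the choice of $\alpha$. \qed

\end{document}
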